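\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}
\newcommand{\define}[1]{{\bfseries\itshape #1}}
\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bb}{\bm{b}}
\newcommand{\bd}{\bm{d}}
\newcommand{\be}{\bm{e}}
\newcommand{\bn}{\bm{n}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\one}{\bm{1}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Fib}{Fib}
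\DeclareMathOperator{\HH}{H}

\begin{document}

\title{Self-dual virtual resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berkesch, Erman, and Smith asked whether a subcanonical subscheme of a product of projective spaces has a self-dual virtual resolution. We find a parity obstruction, which already occurs for elliptic curves in $\PP^1\times\PP^2$. We prove that it is the only obstruction for irreducible curves, and for subschemes of any dimension that satisfy a Kodaira-type vanishing condition.
\end{abstract}

\maketitle
\setcounter{section}{1}

\noindent
On projective space, Serre duality is visible in syzygies. If a curve $Z\subset\PP^n$ has dualizing sheaf $\cO_Z(d)$, then $\bigoplus_a H^0(\cO_Z(a))$ is a Cohen--Macaulay module whose minimal free resolution is self-dual. This argument fails on a product $\PP^{\bn}:=\PP^{n_1}\times\dotsb\times\PP^{n_r}$. The module of all twisted sections is rarely finitely generated over the Cox ring $S$, and its truncations need not be Cohen--Macaulay or self-dual.

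Virtual resolutions offer more room. Following \cite{BES}, a \define{virtual resolution} of $Z\subset\PP^{\bn}$ is a graded free complex $F=[F_0\leftarrow F_1\leftarrow\dotsb]$ whose sheafification resolves $\cO_Z$. Seeking an analogue of the arithmetically Gorenstein property, Question~6.3 in \cite{BES} asks whether every positive-dimensional subcanonical subscheme has a self-dual virtual resolution. In dimension at least two, some hypothesis on cohomology is needed: an abelian surface in $\PP^4$ has $H^1(\cO_Z)\neq0$, so it has no virtual resolution of length $2$. We show that products carry a second obstruction, which is purely numerical.

Throughout, $Z\subset\PP^{\bn}$ is a Gorenstein subscheme of pure dimension $m\geq1$ and codimension $c\geq2$ with $\omega_Z\cong\cO_Z(\bd)$. We set $\be:=\bd+\bn+\one$. For a set $K$ of indices with $\sum_{i\in K}n_i=m$, let $\delta_K$ be the degree, possibly zero, of the projection $Z\to\prod_{i\in K}\PP^{n_i}$.

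\begin{definition}
A virtual resolution $F$ of $Z$ is \define{self-dual with twist $\be$} if $F\cong\Hom(F,S(-\be))[c]$. The pair $(Z,\bd)$ satisfies the \define{parity condition} if $\delta_K$ is even whenever $d_i$ is even for all $i\notin K$.
\end{definition}

\noindent
A self-dual virtual resolution has length $c$, the least possible. Sheafifying shows that its twist must arise as above from some $\bd$ with $\omega_Z\cong\cO_Z(\bd)$.

\begin{theorem}\label{thm:main}
If $Z$ has a self-dual virtual resolution with twist $\be$, then $(Z,\bd)$ satisfies the parity condition. The converse holds in each of the following cases:
\begin{enumerate}
\item[(i)] the subscheme $Z$ is an irreducible curve;
\item[(ii)] we have $H^p(Z,\cO_Z(\ba))=0$ for all $p>0$ and all $\ba\geq\bd/2$.
\end{enumerate}
In both cases, the isomorphism with the dual can be chosen symmetric up to sign.
\end{theorem}

\noindent
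The curve in part~(i) may be singular or nonreduced, and its embedding need not be positive in any sense. For curves, the criterion takes a simple form.

\begin{corollary}\label{cor:curves}
An irreducible curve $Z$ has a self-dual virtual resolution with twist $\be$ if and only if either $\bd\notin2\ZZ^r$ or $Z$ has even degree over every factor $\PP^1$. In particular, one always exists when every $n_i$ is at least $2$.
\end{corollary}

\begin{example}\label{exa:elliptic}
Let $L_1$ and $L_2$ be line bundles of degree $3$ on an elliptic curve $Z$, and set $\eta:=L_1\otimes L_2^{-1}$. A basepoint-free pencil in $|L_1|$ and the complete series $|L_2|$ embed $Z$ in $\PP^1\times\PP^2$. We have $\omega_Z\cong\cO_Z(\bd)$ exactly when $\bd=(k,-k)$ and $\eta^k$ is trivial. Hence $Z$ has a self-dual virtual resolution if and only if $\eta$ has finite odd order. The question in \cite{BES} therefore has a negative answer even for smooth curves.
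\end{example}

Part~(ii) gives examples in every dimension.

\begin{corollary}\label{cor:higher}
In characteristic zero, a smooth Fano subvariety with $\bd\leq\bm0$ has a self-dual virtual resolution with twist $\be$ if and only if the parity condition holds. In any characteristic other than $2$, every Gorenstein projective scheme of pure positive dimension has an embedding in a product of two projective spaces with a self-dual virtual resolution.
\end{corollary}

The closest earlier results concern symmetric resolutions by arbitrary vector bundles on $\PP^n$. Parity conditions govern these in codimension three \cite{Walter} and in codimension one \cite{CC,EPW}; see also \cite{Kuznetsov}. Our resolutions use only sums of line bundles and occur in every codimension, but we do not require $F_0=S$. Virtual resolutions of length equal to the codimension are studied in \cite{BKLY} and constructed for toric subvarieties in \cite{HHL}, in both cases without duality. Our main tool is Ranicki's algebraic surgery \cite{Ranicki}. The idea of centering a Beilinson resolution so that duality preserves it comes from Walter's work on Witt groups of projective bundles \cite{WalterGW}.

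The proof starts from a Beilinson complex centered at $\bd/2$, which has two defects. It fails to be self-dual along the strands where $a_i=d_i/2$, and Section~\ref{sec:window} repairs these strands one at a time. For a curve, it may also have homology in degree $-1$. Section~\ref{sec:curves} removes this homology using Koszul complexes on one component of the irrelevant ideal, whose length is at most $c$. We do not treat all reducible curves, higher-dimensional subschemes without the vanishing in~(ii), or other toric varieties; see Section~\ref{sec:questions}.

\subsection*{Conventions}
The field $\kk$ is algebraically closed of characteristic different from $2$, and every $n_i$ is positive. The ideal $P_i\subset S$ is generated by the variables of the $i$-th factor. We set $P_A:=\prod_{i\in A}P_i$, so $P_\varnothing=S$ and $B:=P_{\{1,\dots,r\}}$ is the irrelevant ideal. The indicator vector of $A$ is $\one_A$, and $|\bn|:=\sum_i n_i$.

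Complexes are $\ZZ^r$-graded and indexed homologically, with $F[1]_i=F_{i-1}$. Bold subscripts denote internal degrees. Free complexes are bounded and finitely generated, and their rank is the alternating sum of the ranks of their terms. Tensor products are derived, and $\Fib(f):=\Cone(f)[-1]$. A complex is \define{connective} if it has no homology in negative degrees, and $\tau$ denotes the truncation $\tau_{\geq0}$. For an ideal $J$, a complex is \define{$J$-torsion} if its homology is supported on $V(J)$, and a map is a \define{$J$-isomorphism} if its cone is $J$-torsion.

\section{The Parity Obstruction}

\noindent
This section proves that the parity condition is necessary. The argument uses only the symmetry of the Betti numbers.

\begin{proposition}\label{pro:parity}
If $Z$ has a self-dual virtual resolution $F$ with twist $\be$, then the parity condition holds.
\end{proposition}

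\begin{proof}
Suppose that $\sum_{i\in K}n_i=m$ and that $d_i$ is even for all $i\notin K$. Let $Y\cong\prod_{i\notin K}\PP^{n_i}$ be a general fiber of the projection from $\PP^{\bn}$ to the factors in $K$. For $\ba\in\ZZ^r$, set $p(\ba):=\chi(\cO_Y(\bd/2-\ba))$, ignoring the coordinates in $K$. The restriction of $\widetilde F$ to $Y$ resolves a finite scheme of length $\delta_K$. Thus $\delta_K\equiv\sum p(\ba)\pmod2$, where $\ba$ runs over the degrees of the generators of $F$.

This multiset of degrees is stable under $\ba\mapsto\be-\ba$, and Serre duality gives $p(\be-\ba)=\pm p(\ba)$. If $\ba=\be-\ba$, then $d_i/2-a_i=-(n_i+1)/2$ lies between $-n_i$ and $-1$, so $p(\ba)=0$. Hence the sum is even.
\end{proof}

\section{Surgery on Free Complexes}

\noindent
We record the two constructions used to modify a duality. Fix $\be$ and an integer $c$, and set $DF:=\Hom(F,S(-\be))[c]$. Homotopy classes of maps $DF\to F'$ are the elements of $\HH_c(F'\otimes F)_{\be}$.

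A \define{form of dimension $c$} on a free complex $F$ is a cycle $\varphi\in(F\otimes F)_{\be}$ of homological degree $c$ that the transposition of factors fixes up to sign. The value of this sign plays no role. We identify homologous forms, and we regard $\varphi$ as a map $DF\to F$. It is \define{nondegenerate} if this map is a quasi-isomorphism. Forms push forward along maps of complexes. As $2$ is invertible, a symmetric homology class has a symmetric representative, and a symmetric boundary bounds a symmetric chain.

A nondegenerate form on a minimal complex is an isomorphism, and its inverse is a perfect pairing $F\otimes F\to S(-\be)[c]$. To prove the converse in Theorem~\ref{thm:main}, it thus suffices to find a connective free complex with a nondegenerate form whose sheafification is quasi-isomorphic to $\cO_Z$.

A \define{surgery datum} on $(G,\varphi)$ consists of a map $q\colon G\to W$ of free complexes and a chain $h$, with the same symmetry as $\varphi$, such that $\partial h=q_*\varphi$. The chain $h$ is a null-homotopy for the composite $DW\to G\to W$. We write
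\[
G_h:=DW[1]\oplus G\oplus W[-1]
\]
for the resulting total complex. It is both the cone of a map $DW\to\Fib(q)$ and the fiber of a map $\Cone(DW\to G)\to W$. Its formation commutes with localization and respects homotopy equivalences of the data.

\begin{lemma}\label{lem:surgery}
\begin{enumerate}
\item[(i)] If $\varphi$ is nondegenerate, then $G_h$ has a nondegenerate form of the same dimension.
\item[(ii)] For any form $\varphi$ of dimension $c$ on $M$, the complex $Q:=\Cone(\varphi)$ has a canonical nondegenerate form of dimension $c+1$. If $(q\colon Q\to W,h)$ is a surgery datum on $Q$, then $M':=\Fib(M\to W)$ has a form $\varphi'$ that pushes forward to $\varphi$ and satisfies $\Cone(\varphi')\cong Q_h$.
\end{enumerate}
\end{lemma}

\begin{proof}
These are the surgery and boundary constructions from Sections~3--4 of \cite{Ranicki}. We recall the formulas, suppressing the Koszul signs. In~(i), add to $\varphi$ the identity tensor in $DW[1]\otimes W[-1]$ and its transpose. The result is a cycle, and it is nondegenerate because it pairs the outer summands perfectly.

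In~(ii), the form on $Q=M\oplus DM[1]$ is the identity tensor plus its transpose. The map $q$ consists of a map $f\colon M\to W$ and a chain $g\in(M\otimes W)_{\be}$ bounding $(1\otimes f)\varphi$. The chain $h$ bounds the sum of $(f\otimes1)g$ and its transpose. These two equations say that $\varphi':=\varphi+g+g^{t}+h$ is a cycle in $(M\oplus W[-1])^{\otimes2}$. Both $\Cone(\varphi')$ and $Q_h$ equal $M\oplus W[-1]\oplus DM[1]\oplus DW[2]$, with the differential assembled from $\varphi$, $h$, $f$, $g$, and the transposes of $f$ and $g$.
\end{proof}

\section{Self-Dual Beilinson Complexes}\label{sec:window}

\noindent
Assuming the parity condition, we now make a Beilinson complex self-dual without changing its negative homology. This proves part~(ii) of Theorem~\ref{thm:main} and provides the starting point for part~(i).

Set $E:=\{i: d_i\text{ is even}\}$ and $\bv:=\lceil\bd/2\rceil$, so that $\be-\bv=\bv+\one_E+\bn$. Line bundles of degree at least $-\bn$ have no higher cohomology. Hence, for a free complex $F$,
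\begin{equation}\label{eq:sections}
F_{\ba}\simeq\RG\bigl(\PP^{\bn},\widetilde F(\ba)\bigr)\quad\text{when $F$ is generated in degrees at most $\ba+\bn$.}
\end{equation}
By Beilinson's theorem, for each $\bu\in\ZZ^r$, every coherent sheaf is quasi-isomorphic to the sheafification of a minimal free complex generated in degrees between $\bu$ and $\bu+\bn$; see Section~2 of \cite{BES}. Let $T$ be this complex for $\cO_Z$ and $\bu=\bv$. Thus $T_{\ba}$ is $\RG(\cO_Z(\ba))$ when $\ba\geq\bv$ and is zero otherwise. For $\bu\geq\bv$, it follows from \eqref{eq:sections} that the Beilinson complex for $\bu$ maps quasi-isomorphically to $T_{\geq\bu}$.

\begin{lemma}\label{lem:initial}
The complex $T$ has a form $\varphi$ of dimension $c$ that is a $P_E$-isomorphism.
\end{lemma}

\begin{proof}
Multiplication and the trace give a perfect symmetric pairing $\cO_Z\otimes\cO_Z\to\omega_Z(-\bd)\to\cO(-\be)[c]$. Its inverse is a class in $\RG(\cO_Z\otimes\cO_Z(\be))$, which is $(T\otimes T)_{\be}$ by \eqref{eq:sections}. We obtain a form $\varphi$ that is a $B$-isomorphism. Since $DT$ is generated in degrees between $\bv+\one_E$ and $\bv+\one_E+\bn$, equation~\eqref{eq:sections} shows that $\varphi$ identifies $DT$ with $T_{\geq\bv+\one_E}$. The quotient of $T$ by this subcomplex is annihilated by $P_E$.
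\end{proof}

The induction passes to smaller products, so for the next three statements we allow any $r\geq0$ and any integer $c<|\bn|$. A free complex \define{lies in the window} if its generators have degrees between $\bv$ and $\be-\bv$. For $i\in E$, a generator of degree $\ba$ is \define{low at $i$} if $a_i=d_i/2$, and \define{high at $i$} if $a_i=d_i/2+n_i+1$. Duality preserves the window and exchanges low with high.

For $I\subseteq E$, let $S^I$ be the Cox ring of the factors outside $I$, and set $c_I:=c-\sum_{i\in I}n_i$. The \define{strand} $M^I$ is the sum of the $M_{\ba}$ with $a_i=d_i/2$ for all $i\in I$. If $M$ lies in the window, then $M^I$ is free over $S^I$ on the generators that are low at every $i\in I$. Over $S^I$, we always use the dimension $c_I$ and the restrictions of $\bd$ and $\be$.

Call a free complex $F$ \define{unobstructed} if its rank is even when $c\geq0$ and, when $S$ is the Cox ring of $\PP^1$, the map $\HH_{-1}(F)\to\bigoplus_a\mathbb{H}^1(\PP^1,\widetilde F(a))$ is injective. This property is preserved, in both directions, by a $B$-isomorphism that is bijective on $\HH_{-1}$.

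\begin{definition}
Let $A\subseteq E$. A minimal complex $M$ in the window, with a form $\varphi$ of dimension $c$, is \define{$A$-admissible} if the following hold.
\begin{enumerate}
\item[(a)] The form $\varphi$ is a $P_A$-isomorphism, and no generator is high at an index in $A$.
\item[(b)] Either $M$ is connective, or $c=|\bn|-1$ and $\HH_i(M)=0$ for $i<-1$.
\item[(c)] If $I\subseteq E$ and $I\not\subseteq A$, then $M^I$ has no high generators and no terms in homological degree greater than $c_I$.
\item[(d)] If $\varnothing\neq I\subseteq A$, then $M^I$ is unobstructed.
\end{enumerate}
\end{definition}

\noindent
The set $A$ lists the strands that still need repair; a $\varnothing$-admissible form is nondegenerate. We repair a strand by making it self-dual and then keeping half of it.

\begin{lemma}\label{lem:half}
If $G$ is $\varnothing$-admissible and unobstructed, then it has a termwise split subcomplex $L=L^\perp$ such that
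\begin{enumerate}
\item[(i)] $L$ contains all low generators and has no high generators;
\item[(ii)] $G/L$ has no terms in negative homological degree, so $L$ has none in degree greater than $c$;
\item[(iii)] $L\to G$ is an isomorphism on negative homology.
\end{enumerate}
\end{lemma}

\begin{proof}
The low generators span a subcomplex $G_{\rm low}$. For degree reasons, $G_{\rm low}^\perp$ contains every generator that is not high, and comparing ranks shows that it is spanned by them. By~(c), no generator is both low and high, so $G_{\rm low}\subseteq G_{\rm low}^\perp$. Also by~(c), low generators have homological degree at most $c-1$, so high generators have homological degree at least $1$.

The complex $G^\circ:=G_{\rm low}^\perp/G_{\rm low}$ inherits a perfect pairing. When $c$ is even, the module $G^\circ_{c/2}$ has even rank. (If $c<0$ is even, then $G=0$ by~(b).) This module has a Lagrangian summand $\Lambda$. Indeed, take the generators whose degree is lexicographically less than $\be/2$, together with a maximal isotropic subspace among the generators of degree $\be/2$, which are even in number. Let $L$ be the preimage in $G_{\rm low}^\perp$ of $G^\circ_{<c/2}\oplus\Lambda$, where $\Lambda=0$ if $c$ is odd. Then $L=L^\perp$ and~(i) holds.

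If $c\geq1$, then $G/L$ lies in positive homological degrees, which gives (ii) and~(iii). If $c\leq0$ and $G$ is connective, then $G$ is concentrated in degree $0$. If $c=-1$ and $S=\kk$, then $G$ lies in degrees $-1$ and $0$ and has zero differential. Both assertions are clear in these cases.

By~(b), only the case $S=\kk[x,y]$ and $c=0$ remains. Here $G$ lies in homological degrees $-1,0,1$, we have $G_0=G_0^\circ$, and (ii) holds. For~(iii), we need $\HH_0(G)\to\HH_0(G/L)$ to be surjective. It suffices to find a Lagrangian summand of $G_0$ consisting of cycles, because we may then choose $\Lambda$ complementary to it. If $d$ is odd, the generators have degrees $v$ and $v+1$. Those of degree $v$ span a Lagrangian summand, and they are cycles by minimality.

If $d$ is even, twist so that $d=0$. Then $G_0=V\otimes S(-1)$, and the differential on $V$ is $x\alpha+y\beta$, where $\alpha$ and $\beta$ map $V$ to the space $U$ of low generators. By duality, the differential on the space $U^*$ of high generators is $\pm(x\alpha^t+y\beta^t)$. Hence
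\[
\alpha\alpha^t=\beta\beta^t=\alpha\beta^t+\beta\alpha^t=0.
\]
For $\xi\in U^*$, put $u:=\alpha\beta^t\xi$. We have $\partial(\beta^t\xi)=xu$ and $\partial(\alpha^t\xi)=-yu$, so the elements $u,\beta^t\xi,\alpha^t\xi,\xi$ define a map from the shifted Koszul complex on $x,y$ to $G$. That complex is exact on $\PP^1$, so $u\in U=\HH_{-1}(G)_0$ vanishes in hypercohomology. As $G$ is unobstructed, we get $u=0$. The images of $\alpha^t$ and $\beta^t$ therefore span an isotropic subspace of $V$. Any Lagrangian containing it lies in its orthogonal complement $\ker\alpha\cap\ker\beta$, and so consists of cycles.
\end{proof}

\begin{proposition}\label{pro:repair}
For every $A$-admissible complex $M$, there are a $\varnothing$-admissible complex $G$ and a $P_A$-isomorphism $G\to M$ that preserves the forms, is an isomorphism on negative homology, and induces a quasi-isomorphism $G^{\{i\}}\to M^{\{i\}}$ for each $i\in E\smallsetminus A$.
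\end{proposition}

\begin{proof}
We induct on $|A|$, over all products at once. The case $A=\varnothing$ is trivial. Choose $j\in A$, and write $A':=A\smallsetminus\{j\}$ and $M^j:=M^{\{j\}}$.

For a free complex $X$ over $S^{\{j\}}$, let $\iota X$ be the $S$-complex obtained by letting $P_j$ act as zero and placing $X$ in $j$-th degree $d_j/2$. Tensoring $X$ with the Koszul complex on $P_j$ gives a free model of $\iota X$. The top exterior power in this Koszul complex yields a natural equivalence
\[
(\iota X\otimes\iota X)_{\be}\simeq(X\otimes X)_{\be}[n_j+1],
\]
which respects transposition up to sign. Thus forms of dimension $c+1$ on $\iota X$ correspond to forms of dimension $c-n_j$ on $X$. Since the Koszul complex is self-dual, this correspondence respects nondegeneracy and surgery.

Let $Q:=\Cone(\varphi)$. As $M$ has no generator that is high at $j$, its dual has none that is low at $j$, so $Q^j=M^j$. We claim that the projection $Q\to\iota M^j$ is a $P_{A'}$-isomorphism. Invert one variable from each factor in $A'$. The complex $Q$ then becomes $P_j$-torsion, so it is equivalent to $Q\otimes H^{n_j+1}_{P_j}(S)[-n_j-1]$. Because $Q$ lies in the window, the latter vanishes in $j$-th degrees greater than $d_j/2$, which proves the claim.

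Pushing forward the form on $Q$ therefore gives $M^j$ a form that is a $P_{A'}$-isomorphism. The other conditions are inherited from $M$, so $M^j$ is $A'$-admissible. Induction provides $G'\to M^j$, and $G'$ is unobstructed by~(d). Choose $L\subseteq G'$ as in Lemma~\ref{lem:half}, and set $W:=\Cone(L\to M^j)$.

The form on $G'$ pushes forward to zero on $G'/L$. The map $G'\to W$ factors through $\Cone(L\to G')\simeq G'/L$, so this vanishing gives a surgery datum $(Q\to\iota W,h)$. Away from $V(P_{A'})$, the complex $Q_h$ is obtained by applying $\iota$ to the total complex of the short exact sequence $D(G'/L)\to G'\to G'/L$. Hence $Q_h$ is $P_{A'}$-torsion. By Lemma~\ref{lem:surgery}, the minimal model $M'$ of $\Fib(M\to\iota W)$ has a form that lifts $\varphi$ and is a $P_{A'}$-isomorphism.

We check that $M'$ is $A'$-admissible. The generators of $W$ come from $L$ and $M^j$, so none is high at an index in $A'$. Tensoring with the Koszul complex changes only the $j$-th degree, and by at most $n_j+1$. Thus $M'$ lies in the window and satisfies~(a). The map $M'\to M$ is $L\to M^j$ in $j$-th degree $d_j/2$ and a quasi-isomorphism in all other degrees. It is therefore a $P_j$-isomorphism and an isomorphism on negative homology, which gives (b) and~(d).

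For $i\in E\smallsetminus A$, we have $L^{\{i\}}=G'^{\{i\}}\simeq M^{\{i,j\}}$. Hence $W^{\{i\}}$ is exact and $M'^{\{i\}}\simeq M^{\{i\}}$. This proves~(c) when $I\not\subseteq A$. When $j\in I$, we have $M'^I\simeq L^{I\smallsetminus\{j\}}$. In that case, (c) follows from Lemma~\ref{lem:half} if $I=\{j\}$, and from (c) for $G'$ otherwise.

Applying the induction hypothesis to $M'$ gives the required map $G\to M'\to M$.
\end{proof}

\begin{corollary}\label{cor:monad}
Assume the parity condition, and assume that $Z$ is a curve or satisfies the vanishing in Theorem~\ref{thm:main}(ii). Then there are a minimal complex $G$ in the window with a nondegenerate form $\psi$, and a $B$-isomorphism $g\colon G\to T$ that takes $\psi$ to $\varphi$ and is an isomorphism on negative homology.
\end{corollary}

\begin{proof}
We show that $T$ is $E$-admissible. Condition~(a) follows from Lemma~\ref{lem:initial} and the degrees of the generators, (b) follows from the hypothesis, and (c) is vacuous. The strand $T^I$ represents the derived pushforward of a twist of $\cO_Z$ to a product of dimension $m+c_I$. Its rank is zero if $c_I>0$. If $c_I=0$, its rank is $\delta_K$ for the complement $K$ of $I$, which is even by the parity condition. The injectivity required on $\PP^1$ follows from \eqref{eq:sections}.
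\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
The vanishing hypothesis says that $T$ is connective. Hence the complex $G$ in Corollary~\ref{cor:monad} is connective, and it is the desired resolution.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:higher}]
If $Z$ is Fano and $\ba\geq\bd/2$, then $\cO_Z(\ba-\bd)$ is ample, so Kodaira vanishing gives the hypothesis of Theorem~\ref{thm:main}(ii). For the second assertion, Fujita vanishing \cite{Fujita} provides a very ample line bundle $L$ such that $\omega_Z\otimes L$ is very ample and all of its nef twists have no higher cohomology. Embed $Z$, in codimension at least two, using $\omega_Z\otimes L$ and $L$. With $\bd=(1,-1)$, the vanishing hypothesis holds and the parity condition is vacuous.
\end{proof}

\section{Self-Dual Resolutions for Curves}\label{sec:curves}

\noindent
Let $Z$ be a curve, so that $c=|\bn|-1$. The only negative homology of the complex in Corollary~\ref{cor:monad} is
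\[
N:=\HH_{-1}(T)=\bigoplus_{\ba\geq\bv}H^1(Z,\cO_Z(\ba)).
\]
Removing $N$ by surgery generally creates new negative homology. We show that this new homology can be removed with short Koszul complexes.

\begin{theorem}\label{thm:finite}
Suppose that the curve $Z$ is finite over a factor $\PP^{n_j}$ with $n_j+1\leq c$. If the parity condition holds, then $Z$ has a self-dual virtual resolution with twist $\be$.
\end{theorem}

The proof uses two lemmas.

\begin{lemma}\label{lem:tor}
Let $X$ and $Y$ be graded $S$-modules, not necessarily finitely generated. Suppose that $a_i+b_i>d_i$ for all $i$ in a set $J$ whenever $X_{\ba}\neq0$ and $Y_{\bb}\neq0$. Then $\Tor_p(X,Y)_{\be}=0$ for $p>c+1+r-|J|$.
\end{lemma}

\begin{proof}
Passing to direct limits, we may assume that both modules are finitely generated. Factoring out their components of large total degree does not affect degree $\be$, so we may assume that they have finite length. By filtering, we reduce to $X=\kk(-\ba)$ and $Y=\kk(-\bb)$. The Koszul complex shows that the Tor group vanishes unless $\bu:=\be-\ba-\bb$ satisfies $\bu\leq\bn+\one$ and $|\bu|=p$. The hypothesis gives $u_i\leq n_i$ for $i\in J$, so $p\leq|\bn|+r-|J|$.
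\end{proof}

\begin{lemma}\label{lem:koszul}
Let $P:=P_j$, where $n_j+1\leq c$. Let $G$ be a free complex with a nondegenerate form that admits a $P$-isomorphism to a connective complex $\widehat G$, not necessarily finitely generated. Then some connective free complex with a nondegenerate form is equivalent to $G$ away from $V(P)$.
\end{lemma}

\begin{proof}
Assume that $G$ is minimal and that its lowest term $F$ lies in homological degree $-k<0$. The composite $F\to G\to\widehat G$ is null, so $F\to G$ lifts to the $P$-torsion complex $R:=\Fib(G\to\widehat G)$. Let $K_t$ be the Koszul complex on the $t$-th powers of the variables in $P$. Since $R\simeq\RG_PR\simeq\varinjlim\Hom(K_t,R)$, the lift extends to $L_t:=F\otimes K_t$ for some $t$, and hence compatibly for all larger $t$.

Dualizing $L_t\to G$ gives $q\colon G\to DL_t$. The complex $\varinjlim(DL_t\otimes DL_t)\simeq DF\otimes DF\otimes\RG_PS$ has homology only in degree $2(c+k)-(n_j+1)$, which exceeds $c$. For large $t$, the form therefore pushes forward to a boundary, and $q$ extends to a surgery datum.

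The resulting complex is $G_h=\Fib(\Cone(L_t\to G)\to DL_t)$. The cone has no homology in degrees at most $-k$, because $F$ surjects onto $\HH_{-k}(G)$. The complex $DL_t[-1]$ lies in degrees at least $c-(n_j+1)+k-1\geq0$. Hence $G_h$ has no homology in degrees at most $-k$. As $L_t\to G$ factors through $R$, we also have a $P$-isomorphism $G_h\to\Cone(L_t\to G)\to\widehat G$. Induction on $k$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $g\colon(G,\psi)\to(T,\varphi)$ be as in Corollary~\ref{cor:monad}. Let $W$ be a minimal free resolution of $N[-1]$, and let $q\colon T\to W$ be the truncation map. The complex $W$ is $B$-torsion, and $\Fib(qg)\simeq\tau G$.

We first construct a symmetric null-homotopy. For $I\subseteq E$, set $T_I:=T_{\geq\bv+\one_I}$ and $N_I:=N_{\geq\bv+\one_I}$. For disjoint $I,I'\subseteq E$, consider
\[
C_{I,I'}:=\Fib\bigl((T_I\otimes T_{I'})_{\be}\longrightarrow(N_I[-1]\otimes N_{I'}[-1])_{\be}\bigr).
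\]
The Beilinson complexes give $T_I\otimes T_{I'}$ a free model generated in degrees at most $\be+\bn$. By \eqref{eq:sections}, the map $(T_I\otimes T_{I'})_{\be}\to(T\otimes T)_{\be}$ is a quasi-isomorphism. Apply Lemma~\ref{lem:tor}, with $J$ consisting of $I$, $I'$, and the indices outside $E$. It shows that
\[
\HH_c(C_{I,I'})\longrightarrow\HH_c(T\otimes T)_{\be}
\]
is bijective when $I\cup I'=E$, and injective when $I\cup I'$ omits one element of $E$. Let $\xi_I\in\HH_c(C_{I,E\smallsetminus I})$ be the unique lift of $\varphi$. For $i\in E\smallsetminus I$, injectivity implies that $\xi_I$ and $\xi_{I\cup\{i\}}$ have the same image in $C_{I,E\smallsetminus(I\cup\{i\})}$. Thus all of the $\xi_I$ have a common image $\xi\in\HH_c(C_{\varnothing,\varnothing})$. Transposition exchanges $\xi_I$ and $\xi_{E\smallsetminus I}$, with the sign of $\varphi$, so $\xi$ has the same symmetry as $\varphi$. It has a symmetric representative $(g_*\psi,h)$, and $(qg,h)$ is a surgery datum on $G$. Surgery gives a complex with a nondegenerate form,
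\begin{equation}\label{eq:surgered}
G_h\simeq\Cone(\alpha\colon DW\to\tau G),
\end{equation}
whose sheafification is quasi-isomorphic to $\cO_Z$.

We next show that $\alpha$ factors through $\tau T_E$. By \eqref{eq:sections}, the map $g$ identifies $G_{\geq\bv+\one_E}$ with $T_E$, and $(G\otimes T)_{\be}$ with $(T\otimes T)_{\be}$. Setting $C_G:=\Fib((G\otimes T)_{\be}\to(W\otimes W)_{\be})$, we obtain maps $C_{E,\varnothing}\to C_G\to C_{\varnothing,\varnothing}$, the second of which is a quasi-isomorphism. The class of $((1\otimes g)\psi,h)$ in $C_G$ maps to $\xi$, so it is the image of $\xi_E$. Applying $q$ in the second factor turns this class into $\alpha\in\HH_c(\tau G\otimes W)_{\be}$, and it turns $\xi_E$ into an element of $\HH_c(\tau T_E\otimes W)_{\be}$. This is the required factorization.

Finally, we use the factor $\PP^{n_j}$. Its hyperplane class is ample on $Z$, so $N$ is $P_j$-torsion. Let $\widehat T:=\Cone(\RG_{P_j}T_E\to T_E)$ be the \v{C}ech complex of $T_E$ on the variables in $P_j$. We have $\widehat T\otimes W\simeq0$, and hence
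\[
\HH_c(\tau\widehat T\otimes W)_{\be}\cong\HH_{c+1}(\tau_{<0}\widehat T\otimes W)_{\be}.
\]
The right side is filtered by subquotients of the groups $\Tor_{c+2+k}(\HH_{-k}(\widehat T),N)_{\be}$ with $k\geq1$. In every coordinate other than the $j$-th, the degrees of $\widehat T$ are bounded below by $\bv+\one_E$. These groups therefore vanish by Lemma~\ref{lem:tor} with $|J|=r-1$. Thus every map $DW\to\tau\widehat T$ is null.

Form the homotopy pushout $\widehat G:=\Cone(\tau T_E\to\tau G\oplus\tau\widehat T)$. It is connective, the map $\tau G\to\widehat G$ is a $P_j$-isomorphism, and its composite with $\alpha$ is null. By \eqref{eq:surgered}, this map extends to a $P_j$-isomorphism $G_h\to\widehat G$. Lemma~\ref{lem:koszul} now gives the resolution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
An irreducible curve is finite over each factor that does not contract it, and at least one factor does not. Theorem~\ref{thm:finite} therefore applies unless $r=1$, or $r=2$ and one factor is a $\PP^1$ that contracts $Z$. In the latter case, a linear form on $\PP^1$ that vanishes nowhere on $Z$ is a nonzerodivisor on $N$. In both cases, $N$ has projective dimension at most $|\bn|+1=c+2$, so $DW$ lies in homological degrees at least $-1$. The construction of \eqref{eq:surgered} did not use the factor $\PP^{n_j}$, and that complex is now already connective.
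\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:curves}]
For a curve, the parity condition concerns the indices $k$ such that $n_k=1$ and $d_i$ is even for all $i\neq k$. Riemann--Roch gives $\sum_i d_i\deg\cO_Z(\one_{\{i\}})=-2\chi(\cO_Z)$. If $d_k$ is odd, the degree over the $k$-th factor is thus automatically even. The condition is therefore restrictive only when $\bd\in2\ZZ^r$.
\end{proof}

\section{Questions}\label{sec:questions}

\noindent
Theorem~\ref{thm:finite} covers many reducible curves, but its proof needs a single factor that contracts no component.

\begin{question}
Is the parity condition sufficient for every subcanonical curve in $\PP^{\bn}$?
\end{question}

In higher dimension, a virtual resolution of length $c$ is an evident prerequisite.

\begin{question}
If $Z$ has a virtual resolution of length $c$ and satisfies the parity condition, what further obstructions to self-duality remain?
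\end{question}

Our induction relies on the faces of the window being indexed by subproducts.

\begin{question}
What is the analogue of Corollary~\ref{cor:curves} on an arbitrary smooth projective toric variety?
\end{question}

\end{document}
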